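# On the classical limit of Cherednik's $q$-zeta functions

Claude

*Autonomous unpublished manuscript*

This paper determines how fast, and how far from the real axis, the $q$-zeta functions of Cherednik [C1] approach Riemann's zeta. They arise from the integral for $\Gamma(s)\eta(s)$, where $\eta(s)=(1-2^{1-s})\zeta(s)$, when Macdonald's measure takes the place of $x^{2k}$, $k=s-1/2$. We consider both the imaginary and the sharp function.

Let $q=e^{-1/a}$. The main theorem of [C1] (Theorem 3.5, and Theorem 3.1 in the sharp case) says that their normalized meromorphic continuations tend to $\eta(s)$ as $a\to\infty$, for each fixed $k$. It gives no rate and does not let $k$ grow. However, the "Riemann $q$-hypothesis" of [C1] concerns a strip whose height has order $\sqrt a$.

The results are as follows.

1) We replace the pointwise limit by an approximate functional equation, with error $O(a^{-1/4})$ up to the top of that strip. It shows that the convergence to $\eta$ on the critical line is uniform exactly up to heights $o(a^{1/3})$.

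2) For bounded $k$ we obtain an expansion in all powers of $1/a$. This proves the formulas for the deformed zeros which were proposed in [C1] without full justification. Despite the strong numerical bias observed there, infinitely many zeros move to each side of the critical line.

3) The Riemann $q$-hypothesis is false for every sufficiently large $a$. The antisymmetrized sharp function has $\gg a^{1/3}$ zeros off the critical line.

4) The hypothesis is true above the height $(2a\log a)^{1/3}$, and so for a proportion of the zeros tending to $1$. The height $Y(a)$ of the last exception satisfies
$$\limsup_{a\to\infty}\frac{Y(a)^3}{a\log a}=4\pi\mu,$$
where $\mu$ is the Lindelöf exponent of $\zeta$ on the critical line. Thus the Lindelöf hypothesis is equivalent to $Y(a)^3=o(a\log a)$.

We know of no earlier sharpening of the limit theorems of [C1]. The zeros were computed in [C2], and such deformations are discussed again in [C3]. For a different $q$-analogue, the pointwise limit is proved in [KKW], the zeros are studied numerically in [KWY], and bounds for fixed $q$ are given in [MO].

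Several ideas are borrowed. The truncated contour shift goes back to Riemann and to Hardy and Littlewood (see [Ti]). Lemma 3.1 is a uniform variant of Moak's formula [Mo]. The link between the motion of the zeros and Gram's law was observed in [C1]. Producing zeros by universality is due to Voronin, Bagchi and Gonek, and our use of it is closest to [NP]. Comparing the two terms of $f(k)-f(-k)$ in order to put its zeros on a line is classical (see [Ta]).

Section 1 states the main theorem. Section 2 gives exact contour formulas, and Section 3 estimates them. The last two sections treat the zeros.

## 1. Definitions and the main theorem

Throughout, $d>0$ is fixed, $a$ is large, and complex powers are principal. We put
$$k=\sigma+it,\quad s=k+\tfrac12,\quad T=1+|t|,\quad \ell=2\sqrt{a/d},\quad B=\ell\sqrt{\pi/2}=\sqrt{2\pi a/d}.$$
Let $(x)_\infty=\prod_{j\ge0}(1-xq^j)$. In the variable $u=2x$, the measure $\delta_k(x;q)$ of [C1] is
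$$D(u)=\frac{(q^{u})_\infty(q^{-u})_\infty}{(q^{k+u})_\infty(q^{k-u})_\infty}.$$
With $E(p)=(1+e^{-p^2})^{-1}$, the sharp and imaginary functions are defined for $\sigma>0$ by
$$\mathfrak Z^\sharp(k)=\frac1{4i}\int_{\infty+iy}^{\infty-iy}D(u)E(iu/\ell)\,du,\qquad \mathfrak Z^{im}(k)=\frac1{4i}\int_{-i\infty}^{i\infty}D(u)E(u/\ell)\,du .$$
The first path is the positively oriented boundary of $\{\Re u>0,\ |\Im u|<y\}$, where $|t|<y<B$. We normalize them by
$$F_+(k)=\frac{(a/4)^{k-1/2}d^s\,\mathfrak Z^\sharp(k)}{\sin(\pi k)\Gamma(s)},\qquad F_-(k)=\frac{(a/4)^{k-1/2}d^s\,\mathfrak Z^{im}(k)}{\Gamma(s)}.$$
Both have the plus-kernel of [C1]; the sign only distinguishes the two integrations. Cherednik's theorem is that $F_\pm(k)\to\eta(s)$ for fixed $k$.

Fix $M,\epsilon>0$ and let
$$\mathcal K=\{|\sigma|\le M,\ |t|\le B-\epsilon\}.$$
Implied constants may depend on $d,M,\epsilon$ and other fixed parameters. Since $F_\pm(\bar k)=\overline{F_\pm(k)}$, it suffices to consider $t\ge0$.

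**The dual series.** Set $X(s)=-\Gamma(1-s)(-\pi i)^{s-1}$. The classical functional equation reads
$$\eta(s)=X(s)(1-e^{\pi is})(1-2^{s-1})\zeta(1-s).\tag{1.1}$$
For $t\ge1$, Stirling's formula gives $|X(s)|\asymp t^{-\sigma}$ and $X'/X=-\log t+O(1)$. Define
$$\Delta(u)=D(u)\frac{\sin\pi(u-k)}{\sin\pi u},\qquad \rho_+(p)=\frac{D(i\ell p)\coth(\pi\ell p)}{(\ell p/a)^{2k}},\qquad \rho_-(p)=\frac{\Delta(\ell p)}{(\ell p/a)^{2k}}.$$
From now on *$m$ runs over odd positive integers*, $N=\lceil T\rceil$, and
$$w_m^\pm=\rho_\pm\big(\sqrt{-\pi i m}\big),\qquad v=\frac{t^3}{6B^2}=\frac{d\,t^3}{12\pi a},\qquad R_v(s)=\sum_m m^{s-1}(e^{v/m}-1).$$
The last series converges absolutely for $\sigma<1/2$.

**Theorem 1.1.** *For large $a$, the functions $F_\pm$ are holomorphic in $\mathcal K$.*

*a) Uniformly for $k\in\mathcal K$ with $t\ge1$,*
$$F_\pm(k)=\eta(s)+X(s)\sum_{m<2N}m^{s-1}(w_m^\pm-1)+O(t^{3/2}/a),\tag{1.2}$$
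*and for $m<2N$,*
$$\log w_m^\pm=\int_0^k\log\Big(1\pm\frac{ix^2}{2mB^2}\Big)dx+O(t^2/a).\tag{1.3}$$

*b) Let $k\in\mathcal K$ and $|t|\le\Lambda a^{1/3}$, with $\Lambda$ fixed. Then*
$$F_\pm(k)=\eta(s)+O\big((1+T^{-\sigma})T^3/a\big).\tag{1.4}$$
*If also $t\ge1$ and $\sigma\le\sigma_0$ for a fixed $\sigma_0\in[0,1/2)$, then*
$$F_\pm(k)=\eta(s)+X(s)\big(R_{\pm v}(s)+O(v\,t^{\sigma_0-1/2})\big).\tag{1.5}$$

*c) Let $0\le t_a\le B-\epsilon$. For either sign, $F_\pm(k)-\eta(s)\to0$ uniformly in $\{0\le\sigma\le M,\ |t|\le t_a\}$ if and only if $t_a=o(a^{1/3})$.*

*d) Uniformly on compact subsets of $\mathbf C$, there is an asymptotic expansion*
$$F_\pm(k)\sim\eta(s)+\sum_{n\ge1}A_n^\pm(k)a^{-n}.$$
*Each $A_n^\pm$ is entire and is a combination of the $\eta(s+j)$, $|j|\le n$, with coefficients rational in $k$. In particular,*
$$A_1^\pm=-\frac{k(k-1)}2\eta(s)\pm A(k),\qquad A(k)=\frac{ks}{3d}\eta(s+1)-\frac{dk(k-1)}{12}\eta(s-1).\tag{1.6}$$

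The proof is independent of the limit theorems of [C1] and does not use the shift operator.

## 2. Exact contour formulas

The defining integrals pass through $u=0$, where Stirling's formula is not available. We move them away from this point by inserting a cotangent, whose poles are cancelled by the zeros of $D$.

Let $L=\pi a/\ell$ and $\widetilde E(p)=\sum_{n\in\mathbf Z}E(p+2inL)$. Let $\Pi_c$ be the broken line through $-iL,\ c-iL,\ c+iL,\ iL$.

**Proposition 2.1.** *Let $0<c<\sqrt{\pi/2}$, $|t|<c\ell$ and $\sigma>-c\ell$. Then*
$$\eta(s)=\frac{\Gamma(1-s)}{\pi i}\int_{c-i\infty}^{c+i\infty}p^{2k}E(p)\,dp,\tag{2.1}$$
$$F_+(k)=\frac{\Gamma(1-s)}{\pi i}\int_{c-i\infty}^{c+i\infty}p^{2k}\rho_+(p)E(p)\,dp,\tag{2.2}$$
$$F_-(k)=\frac{\Gamma(1-s)}{\pi i}\int_{\Pi_c}p^{2k}\rho_-(p)\widetilde E(p)\,dp.\tag{2.3}$$

*Proof.* First let $\sigma>0$ and $t\neq0$. We use the identities
$$\Gamma(s)\Gamma(1-s)=\pi/\cos\pi k,\qquad (\ell/4)(\ell/a)^{2k}=(a/4)^{1/2-k}d^{-s}.$$
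Moving the line in (2.1) to $c=0$ turns the integral into $i\cos(\pi k)\Gamma(s)\eta(s)$. This proves (2.1).

The function $D$ is even and vanishes at the integers. Also $D(u+1)/D(u)\to q^{-k}$ as $\Re u\to+\infty$. So, away from its poles, $D$ grows at most exponentially in horizontal strips.

Integrate the odd function $D(u)E(iu/\ell)\cot\pi u$ around the strip $|\Im u|<y=c\ell$. Its poles there are $\pm(k+j)$, $j\ge0$, and opposite poles have equal residues. By definition,
$$\mathfrak Z^\sharp(k)=\frac\pi2\sum_{j\ge0}\operatorname{Res}_{u=k+j}D(u)E(iu/\ell).$$
Hence the residues add up to $(4/\pi)\cot(\pi k)\mathfrak Z^\sharp(k)$. The two sides of the strip contribute equally, so
$$\mathfrak Z^\sharp(k)=\frac{i\tan\pi k}{4}\int_{\mathbf R+iy}D(u)E(iu/\ell)\cot(\pi u)\,du .$$
The substitution $u=i\ell p$ gives (2.2).

Next, $D$ has period $2\pi ia$, and $\Delta=D\cos\pi k-D\sin\pi k\cot\pi u$. The second term is odd and regular on the imaginary axis. Therefore
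$$\cos(\pi k)\,\mathfrak Z^{im}(k)=\frac1{4i}\int_{-\pi ia}^{\pi ia}\Delta(u)\widetilde E(u/\ell)\,du .$$
The only poles of $\Delta$ in $|\Im u|\le\pi a$ are $-k-j$, $j\ge0$. We may thus move the path to $\ell\,\Pi_c$, which gives (2.3).

In the stated range of $k$ no pole meets the paths. So the three integrals are holomorphic in $k$, and the formulas extend by continuation. $\square$

The poles of $\Gamma(1-s)$ are $k=1/2,3/2,\dots$, where $F_\pm$ are regular by their definitions. Hence $F_\pm$ are holomorphic in $\mathcal K$.

## 3. Uniform asymptotics

**Lemma 3.1.** *Let $k\in\mathcal K$ and $|p|\ge\sqrt\pi$. Assume $\sqrt{\pi/2}\le\Re p\le L$ for the upper sign, and $\Re p\ge0$, $|\Im p|\le L$ for the lower sign. Then, for a branch holomorphic in $k$,*
$$\log\rho_\pm(p)=\int_0^k\log\Big(1\pm\frac{x^2}{\ell^2p^2}\Big)dx+O\Big(\frac{T(T+|p|^2)}a\Big).$$

*Proof.* Put
$$g(z)=\frac{\partial}{\partial z}\log\big((q^z)_\infty\Gamma(z)a^{-z}\big),\qquad h(x)=\log\frac{1-e^{-x}}x,\quad h(0)=0.$$
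These are holomorphic for $|\Im z|<2\pi a$ and $|\Im x|<2\pi$. The series for $\psi=\Gamma'/\Gamma$ gives
$$g(ax)=\lim_{J\to\infty}\Big(\log\frac Ja+\frac1a\sum_{0\le j<J}h'(x+j/a)\Big).$$
For $|\Im x|\le5$, the function $h'$ is bounded, and the higher derivatives have bounded $L^1$-norms on horizontal lines. Also $h(x+J/a)+\log(J/a)\to0$. By the Euler–Maclaurin formula, uniformly in this strip,
$$g(ax)=-\sum_{0\le n<r}\frac{b_n}{n!\,a^n}h^{(n)}(x)+O(a^{-r})\qquad(r\ge1).\tag{3.1}$$
Here $b_n$ are the Bernoulli numbers, with $b_1=-1/2$.

In particular, $g(ax)\ll1+|x|$ and $g(0)\ll1/a$. For $|z|\le2|k|$ and $|\Im u|\le\pi a$ it follows that
$$g(z+u)+g(z-u)\ll T/a+|u|^2/a^2.\tag{3.2}$$
This is immediate if $|u|\ge a$. Otherwise it follows from Taylor's formula and Cauchy's estimates.

By the definition of $g$ and the reflection formula,
$$\Delta(u)=a^{-2k}\frac{u\,\Gamma(u+k)}{\Gamma(u+1-k)}e^{\omega(u)},\qquad \omega(u)=-\int_0^k\big(g(z+u)+g(z-u)\big)dz.\tag{3.3}$$

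Take the lower sign and $u=\ell p$. Then $|u|\ge\sqrt2B$, so $|k/u|^2\le0.6$ for large $a$. The logarithm of the fraction in (3.3) is $\int_0^k(\psi(u+x)+\psi(u+1-x))\,dx$. By Stirling's formula, the integrand equals
$$2\log u+\log(1-x^2/u^2)+O(T/|u|^2).$$
Together with (3.2), this proves the claim for $\rho_-$.

For $\rho_+$, choose $\nu=\pm1$ with $\Re(i\nu p)\ge0$. Since $D$ is even, the definitions give
$$\rho_+(p)=\rho_-(i\nu p)\,\frac{1+e^{-2\pi\ell p}}{1-e^{-2\pi(\ell p+i\nu k)}}.\tag{3.4}$$
As $\ell\,\Re p\ge B\ge|t|+\epsilon$, the logarithm of the fraction is $O(e^{-2\pi(B-|t|)})$. This is exponentially small in $\sqrt a$ if $|t|\le B/2$, and it is bounded otherwise. In both cases it is $O(T^2/a)$. $\square$

**Shifting the contour.** We now prove part a) of the theorem. Let $t\ge0$, and for the moment keep $k$ at distance at least $1/4$ from the poles of $\Gamma(1-s)$.

The poles of $E$ in the right half-plane are $p=\sqrt{\pi in}$, with $n$ an odd integer. The residue is $1/(2p)$. Put $C=\sqrt{\pi N}$ and
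$$I(\rho)=-\Gamma(1-s)\sum_{\substack{|n|<2N\\ n\ \rm odd}}(\pi in)^{s-1}\rho\big(\sqrt{\pi in}\big)+\frac{\Gamma(1-s)}{\pi i}\int_{C-i\infty}^{C+i\infty}p^{2k}\rho(p)E(p)\,dp.$$
Moving $c$ to $C$ in Proposition 2.1, we obtain
$$\eta(s)=I(1),\qquad F_+(k)=I(\rho_+),\qquad F_-(k)=I(\rho_-)+O(e^{-L^2/2}).\tag{3.5}$$
In the last formula, $\rho_-$ is replaced by $1$ for $|\Im p|>L$.

To check the error in (3.5), note that $L^2\asymp a$ and $C^2\ll\sqrt a$. On $\Pi_C$ we have $\Gamma(1-s)p^{2k}\rho_-\ll e^{O(\sqrt a)}$ by Lemma 3.1. The function $\widetilde E-E$ is regular between the two paths and is $O(e^{C^2-L^2})$ there. The same bound holds for $E$ on the horizontal sides, and $E$ has Gaussian decay on the added tails.

Now consider the integral in $I(\rho_\pm-1)$. Write $p=C(1+i\xi)$, $r=|\xi|$ and $r_*=\max(r^2-1,0)$, so that $p^2=\pi N(1-\xi^2+2i\xi)$. We claim that
$$E(p)\ll e^{-\pi Nr_*},\qquad p^{2k}\ll T^\sigma(1+r^2)^Me^{\pi t/2+t(r-1)},\qquad \rho_\pm(p)-1\ll\frac{T^2}a(1+r^2)e^{Nr_*}.$$

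If $|\Re p^2|\le1$, then $\Im p^2$ is within $2$ of $\pm2\pi N$. So $p^2$ stays away from the odd multiples of $\pi i$, which gives the first bound. The second follows from $2\arctan r\le\pi/2+r-1$. For the third, Lemma 3.1 gives $\log\rho_\pm\ll(1+r^2)T^2/a$, and $T^2/a$ is both $O(1)$ and $o(N)$.

The integral is therefore
$$\ll\frac{T^{\sigma+5/2}}a\,e^{\pi t/2}\int_0^\infty(1+r^2)^{M+1}e^{-T|r-1|}\,dr\ll\frac{T^{\sigma+3/2}}a\,e^{\pi t/2}.$$
Since $\Gamma(1-s)\ll T^{-\sigma}e^{-\pi t/2}$, it contributes $O(T^{3/2}/a)$.

At the poles, Lemma 3.1 gives $\log\rho_\pm\ll T^3/a$. It also gives $|\log\rho_\pm|\le t+O(1)$, because $|\log(1+z)|<1$ for $|z|\le0.6$. So $\rho_\pm-1\ll T^3e^t/a$ there. For $n>0$ we have $\Gamma(1-s)(\pi in)^{s-1}\ll T^{O(1)}e^{-\pi t}$, and these terms contribute $O(1/a)$ in total. The terms $n=-m$ form the sum in (1.2). Formula (1.3) is a case of Lemma 3.1. This proves a).

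For $|t|\le1$, the same estimates give $F_\pm-\eta\ll1/a$. The maximum principle, applied with $M+1$ in place of $M$, extends this bound to the excluded discs.

**The height $a^{1/3}$.** Let $t\ge1$ and $m<2N$. Replacing $k$ by $it$ in the integral (1.3) changes it by $O(t^2/a)$. Hence
$$\log w_m^\pm=\pm\frac vm+O\Big(\frac{t^2}a+\frac{t^5}{a^2m^2}\Big),\qquad \log w_m^\pm\ll\frac vm,\tag{3.6}$$
$$\log|w_m^\pm|=\pm\int_0^t\arctan\frac{y^2}{2mB^2}\,dy+O(t^2/a).\tag{3.7}$$

If $v$ is bounded, then $w_m^\pm-1\ll v/m$ and $w_m^\pm=e^{\pm v/m}+O(v/t)$. The first estimate gives (1.4), since
$$\sum_{m<2N}m^{\sigma-3/2}\ll1+t^\sigma.\tag{3.8}$$
The second gives (1.5), since
$$\frac vt\sum_{m<2N}m^{\sigma_0-1/2}+v\sum_{m>2N}m^{\sigma_0-3/2}\ll v\,t^{\sigma_0-1/2}.$$
This proves b) and the sufficiency in c).

For the necessity, let $\sigma=0$ and $0<v\le1/2$. As $\sum_{m\ge3}m^{-3/2}<0.69$,
$$|R_v(s)|\ge0.31(e^v-1),\qquad |R_{-v}(s)|\ge v-v^2/2-0.69v\ge0.06v.$$
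If $t_a\gg a^{1/3}$ along a sequence, choose $t\le t_a$ so that $v$ is a small positive constant. Then (1.5) gives $|F_\pm(it)-\eta(1/2+it)|\gg1$.

**The complete expansion.** Let $k$ stay in a compact set avoiding the poles of $\Gamma(1-s)$. The part $|p|>\log a$ of the integrals in (3.5) is smaller than any power of $1/a$. On the remaining part, the fraction in (3.4) is $1$ to all orders.

There we use (3.3) with $u^2=\mp4ap^2/d$. Stirling's series, with Bernoulli polynomials $b_n(k)$, gives
$$\log\frac{u\,\Gamma(u+k)}{\Gamma(u+1-k)}\sim2k\log u-\sum_{j\ge1}\frac{b_{2j+1}(k)}{j(2j+1)u^{2j}}.$$
By (3.1) and the Taylor series $h(x)=-x/2+x^2/24-\cdots$, the function $\omega$ expands in the monomials $a^{-n}u^{2j}$ with $n\ge\max(1,2j)$. Its coefficients are polynomials in $k$, and
$$\omega(u)=-\frac{k(k-1)}{2a}+\frac{ku^2}{12a^2}+\cdots.$$

Thus $\rho_\pm$ expands in powers of $1/a$. The coefficient of $a^{-n}$ is a combination of the $p^{2j}$, $|j|\le n$, and the remainder after this term is $O(|p|^{2n+2}a^{-n-1})$. The expansion begins
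$$\rho_\pm(p)=1+\frac1a\Big(-\frac{k(k-1)}2\pm\frac{dk(k-1)(k-\frac12)}{12p^2}\mp\frac{kp^2}{3d}\Big)+\cdots .$$
By (2.1), $I(p^{2j})=\eta(s+j)\Gamma(1-s)/\Gamma(1-s-j)$. Integrating termwise gives d), including (1.6), away from the poles of $\Gamma(1-s)$.

On a small circle around such a pole, $A_n^\pm$ is, by induction on $n$, a uniform limit of functions holomorphic inside. So it is holomorphic inside, and the maximum principle extends the expansion. Theorem 1.1 is proved. $\square$

## 4. Motion of the zeros

Part a) below establishes formulas (5.6) and (5.8) of [C1].

**Theorem 4.1.** *a) Let $z$ be a simple zero of $\eta(k+1/2)$. For large $a$, the function $F_\pm$ has exactly one zero near $z$, namely*
$$z\mp\frac{A(z)}{a\,\eta'(z+1/2)}+O(a^{-2}).$$

*b) Choose one of the functions $F_\pm$ and one of the half-planes $\sigma>0$, $\sigma<0$. There are infinitely many nontrivial zeros $z$ of $\zeta(k+1/2)$ such that, for all $a>a(z)$, one of the zeros of this function tending to $z$ lies in this half-plane.*

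*Proof.* Part a) follows from Theorem 1.1 d) and Rouché's theorem.

If infinitely many nontrivial zeros are off the critical line, then b) follows from their symmetry and Hurwitz's theorem. So assume that all zeros with $t\ge t_0$ are imaginary.

Write $A(k)/\eta(s)=J(k)/\zeta(1-s)$. For $|\sigma|\le1/4$ and $t\to\infty$, formula (1.1) at $s$ and $s-1$ gives
$$J(k)=-\frac{dk^3}{12\pi i}\,\frac{(1-2^{s-2})\zeta(2-s)}{1-2^{s-1}}\,(1+o(1)).$$
By the Euler product, $J(k)/k^3$ has a bounded holomorphic logarithm there. Hence $\arg J(it)$ and its derivative are bounded.

Let $\zeta(1/2-it)=e^{i\vartheta(t)}Z(t)$, where $Z$ is Hardy's function. Put $U(t)=J(it)e^{-i\vartheta(t)}$ and $Q=\Im U$, so that $A/\eta=U/Z$ on the axis. Since $\vartheta'(t)\to\infty$, we may enlarge $t_0$ so that $U\ne0$ and the zeros of $Q$ are simple for $t\ge t_0$. Their number in $[t_0,t]$ is $\vartheta(t)/\pi+O(1)$.

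Let $z=i\gamma$, $\gamma>t_0$, be a zero of multiplicity $n$. Let $z_1,\dots,z_n$ be the nearby zeros of $F_\pm$. By Theorem 1.1 d), the numbers $a^{1/n}(z_j-z)$ tend to the $n$ roots of
$$y^n=\mp\, i^n\,n!\,U(\gamma)/Z^{(n)}(\gamma).$$
If $n\ge3$, or if $n=2$ and $Q(\gamma)\ne0$, both half-planes contain a root.

In the remaining cases $Q/Z$ has at most a simple pole at $\gamma$, with a real residue $r_\gamma$. Integrating over a small fixed circle around $z$, we get
$$\sum_j\Re z_j=-\Re\Big(\frac1{2\pi i}\oint\log\frac{F_\pm(k)}{\eta(s)}\,dk\Big)=\pm\frac{r_\gamma}a+O(a^{-2}).$$

Suppose that b) fails. Then, from some height on, $Q/Z$ has only simple poles, and their residues have one sign. So $Q/Z$ vanishes between any two consecutive poles. Consequently the number $\mathcal N(t)$ of zeros of $\zeta$ up to height $t$, counted with multiplicity, is at most $\vartheta(t)/\pi+O(1)$. This contradicts Selberg's theorem [Se] that $S(t)=\mathcal N(t)-\vartheta(t)/\pi-1$ is unbounded above. $\square$

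## 5. Antisymmetrization

As in [C1, Section 6], we now take $d=1$, so $B=\sqrt{2\pi a}$. Let $\chi(k)$ be the sharp integral with the Gaussian $e^{-u^2/\ell^2}$ in place of $E(iu/\ell)$. Put
$$f(k)=\mathfrak Z^\sharp(k)/\chi(k),\qquad H(k)=f(k)-f(-k).$$
The Riemann $q$-hypothesis, stated in [C1] after Conjecture 6.3, asserts that for some constant $\epsilon>0$ all zeros of $H$ in
$$\mathcal S=\{|\sigma|<1/2,\ 0<t<B-\epsilon\}$$
are imaginary.

We need the evaluation of $\chi$ from [C1, Theorem 2.3]. With $\tilde q=e^{-8\pi^2a}$,
$$\chi(k)=\sqrt{\pi a}\,\sin(\pi k)\,e^{\frac{k(k+1)}{2a}}\frac{(q^k)_\infty}{(q^{2k})_\infty}\prod_{j\ge1}\Big(\frac{1+\tilde q^{j/2}}{1-\tilde q^{j/2}}\prod_\pm(1-e^{\pm2\pi ik}\tilde q^{j})(1-e^{\pm4\pi ik}\tilde q^{2j-1})\Big).$$
The product over $j$ is $1+O(e^{-a})$ in $\mathcal K$. Also
$$\frac{(q^k)_\infty}{(q^{2k})_\infty}=a^{-k}\frac{\Gamma(2k)}{\Gamma(k)}\exp\Big(-\int_k^{2k}g(z)\,dz\Big).$$
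By (3.2) and the duplication formula,
$$f=F_+/G,\qquad \log G(k)=O(T^2/a)\quad\text{in }\mathcal K,\tag{5.1}$$
where $\log G$ is holomorphic and is real for real $k$. Nothing else about the normalization will be used. Note that $H(k)=f(k)-\overline{f(-\bar k)}$, so the zeros of $H$ are symmetric in the imaginary axis.

Let $\mu$ be the infimum of the $\theta$ such that $\zeta(1/2+it)\ll T^\theta$. The Lindelöf hypothesis is $\mu=0$, and Bourgain [Bo] proved $\mu\le13/84$.

**Theorem 5.1.** *Fix any $\epsilon>0$.*

*a) Let $-1/2<\sigma_1<\sigma_2<0$ and $0<\alpha<\beta$. For all large $a$, each of $H,F_+,F_-$ has $\gg a^{1/3}$ zeros in the rectangle*
$$\sigma_1<\sigma<\sigma_2,\qquad \alpha a^{1/3}<t<\beta a^{1/3}.$$

*b) Let $\theta>\mu$. For large $a$, all zeros of $H$ in $\mathcal S$ with $t^3\ge4\pi\theta\,a\log a$ are imaginary and simple. In particular, this holds for $t^3\ge2a\log a$.*

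*c) The largest ordinate $Y(a)$ of a non-imaginary zero of $H$ in $\mathcal S$ satisfies*
$$\limsup_{a\to\infty}\frac{Y(a)^3}{a\log a}=4\pi\mu.$$

*d) The number of zeros of $H$ in $\mathcal S$ is asymptotic to $\sqrt{a/(2\pi)}\,\log a$. All but $O(a^{1/3}(\log a)^{4/3})$ of them are imaginary and simple.*

**Zeros off the axis.** To prove a), choose a small closed disc $\mathcal U$ with real centre $z_0$ inside the strip $1/2-\sigma_2<\Re z<1/2-\sigma_1$. Let $\mathcal R$ be the set of functions
$$r(z)=(1-c_02^{-z})^{-1}\sum_mc_m(e^{x/m}-1)m^{-z},$$
where $|c_0|=|c_m|=1$, and $x$ is real with $\alpha^3\le12\pi|x|\le\beta^3$. This set is compact for locally uniform convergence in $\Re z>0$, and it does not contain the zero function.

We claim that there is an integer $n\ge1$ with the following property. If $r\in\mathcal R$, then every holomorphic function within $1/n$ of $e^{n(z-z_0)}+r(z)$ on $\mathcal U$ has a zero in $\mathcal U$.

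Otherwise, by compactness, there is a sequence of functions $e^{n(z-z_0)}+r_n(z)$ without zeros in $\mathcal U$, with $n\to\infty$ and $r_n\to r\in\mathcal R$ uniformly. Take an interior point $z_1$ with $\Re z_1=z_0$ and $r(z_1)\ne0$. Substitute $z=z_1+y/n$. A subsequence tends locally uniformly to $e^{y+i\varphi}+r(z_1)$ for some real $\varphi$. This limit has zeros, contrary to Hurwitz's theorem. The claim follows, and we fix such an $n$.

We use Bagchi's theorem ([Ba]; see [La, Chapters 5 and 6]). If $\tau$ is uniform in $[0,\Theta]$ and $\Theta\to\infty$, then the law of $\zeta(z+i\tau)$, in the space of holomorphic functions on $1/2<\Re z<1$, converges weakly. The support of the limit contains every function without zeros.

By subtraction, the limit is the same for $\tau\in[\alpha\Theta,\beta\Theta]$. By conjugation, we may replace $\tau$ by $-\tau$. Therefore
$$\max_{z\in\mathcal U}\big|\zeta(z-i\tau)-e^{n(z-z_0)}\big|<\frac1{2n}$$
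on a set of $\tau\in[\alpha a^{1/3}+1,\ \beta a^{1/3}-1]$ of measure $\gg a^{1/3}$.

For such $\tau$ put $k=1/2-z+i\tau$, so that $1-s=z-i\tau$. On $\mathcal U$ we have $v=\tau^3/(12\pi a)+o(1)$. By (1.1) and (1.5), there is $r\in\mathcal R$ with
$$\frac{F_\pm(k)}{X(s)(1-2^{s-1})}=\zeta(z-i\tau)+r(z)+o(1),$$
uniformly in $z$ and $\tau$. The same holds with $H$ in place of $F_+$. Indeed, $G(\pm k)\to1$ and $|X(s)|\to\infty$, while $F_+(-k)=\eta(1-s)+O(1)=O(1)$ by (1.4).

So each such $\tau$ gives a zero in the rectangle, with $|t-\tau|<1$. One zero accounts for a set of $\tau$ of measure at most $2$. This proves a).

**Zeros on the axis.** Write $w_m=w_m^+$ and put
$$V=\int_0^t\arctan\frac{y^2}{2B^2}\,dy.$$
Then $0.9v\le V\le v$ and $V=v+O(t^7/a^3)$. By (3.7), $|w_1|\asymp e^V$, and $|w_m|\ll e^{v/3}$ for $m\ge3$. The inequality $|e^y-1|\le|y|\max(1,|e^y|)$ and (3.6) give $w_m-1\ll(v/m)e^{v/3}$ for $m\ge3$. So, for $v\ge1$, formulas (1.2) and (3.8) yield
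$$F_+(k)=\eta(s)+X(s)w_1+O\big((1+t^{-\sigma})\,v\,e^{v/3}\big).\tag{5.2}$$

Let $t\ge(4\pi\theta a\log a)^{1/3}-1$. If $t\le a^{1/3}\log a$, then $V=v+o(1)$ and $\log a\sim3\log t$. For larger $t$ we have $V\gg\log^3a$. In both cases $V\ge(\theta-o(1))\log t$.

By convexity and (1.1), $|\eta(s)|\le t^{\mu+o(1)}(1+t^{-\sigma})$. Setting $P=X(s)w_1/G$, we conclude that
$$f(k)=P(k)+o\big((1+t^{-\sigma})e^V\big),\qquad |P(k)|\asymp t^{-\sigma}e^V,\qquad \frac{P'}P=-\log t+O(1).$$
For the last relation, apply Cauchy's estimate to the bounded holomorphic errors in (1.3) and (5.1), in a slightly larger box.

For $\sigma\le0$ these relations give $|f(k)|\gg t^{|\sigma|}e^V$ and $|f(-\bar k)|\ll e^V$. Hence every zero of $H$ in this range has $|\sigma|\ll1/\log t$.

Now take a height $t_0$ in this range and let $\varphi=\arg P(it_0)$. Uniformly for bounded $z$,
$$\frac{H(it_0+z/\log t_0)}{|P(it_0)|}=e^{i\varphi-z}-e^{z-i\varphi}+o(1).\tag{5.3}$$
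By Rouché's theorem, the zeros with bounded $z$ lie in small discs around the points of $i\varphi+\pi i\mathbf Z$, and each disc contains exactly one. By symmetry that zero is imaginary. This proves b); its last assertion follows from $4\pi\cdot13/84<2$.

**The Lindelöf exponent.** Part b) gives the inequality $\le$ in c). For the converse, suppose that the upper limit is less than $4\pi\theta$. We must show that $\mu\le\theta$.

For large $t_0$ and $j=1,2$, put
$$a_j=\frac{t_0^3}{12\pi\log(jt_0^\theta)},$$
and let $H_j$ be the function $H$ for $a=a_j$. Then $t_0^3\sim4\pi\theta\,a_j\log a_j$, so $Y(a_j)<t_0-1$. Fix a small $\delta>0$. Neither $H_j$ vanishes in
$$\Omega=\{-1/2<\sigma<-\delta,\ |t-t_0|<1\}.$$

In $\Omega$ we have $v=\log(jt_0^\theta)+o(1)$ and $w_1=jt_0^\theta(1+o(1))$, by (3.6). Also
$$G(\pm k)=1+O(t_0^{-1}\log t_0),\qquad \eta(s)/X(s)\ll t_0^{1/2},\qquad |X(s)|\gg t_0^\delta.$$
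Applying (5.2) at $k$ and at $-\bar k$, we get
$$\frac{H_j(k)}{X(s)}=W(k)+jt_0^\theta+o(t_0^\theta).$$
Here $W$ does not depend on $j$; by (1.1),
$$W(k)=\frac{\eta(s)-\eta(1-s)}{X(s)}=\big(1-2^{s-1}+o(1)\big)\zeta(1-s).$$
Consequently the function
$$\Psi=\frac{H_1}{H_1-H_2}=-(1+o(1))\big(t_0^{-\theta}W+1+o(1)\big)$$
is holomorphic in $\Omega$ and omits the values $0$ and $1$.

For a fixed $\sigma$ close enough to $-1/2$, the convexity bound gives $W(\sigma+it_0)\ll t_0^\theta$. So $\Psi$ is bounded at this point, uniformly in $t_0$. By Schottky's theorem, $\Psi(\sigma+it_0)$ is then bounded for every fixed $\sigma\in(-1/2,-\delta)$.

Since $\delta$ is arbitrary, $\zeta(x+it_0)\ll t_0^\theta$ for every fixed $x\in(1/2,1)$. The Lindelöf exponent is continuous in $x$ [Ti, Chapter 5], so $\mu\le\theta$. This proves c).

**Counting the zeros.** Let $t_1=(2a\log a)^{1/3}$. By (5.3), consecutive zeros above $t_1$ are $(\pi+o(1))/\log t$ apart. Their number in $\mathcal S$ is therefore asymptotic to $\pi^{-1}B\log B\sim\sqrt{a/(2\pi)}\,\log a$.

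For $2\le t\le t_1+10$ and $|\sigma|\le10$, formula (3.6) gives $w_m=e^{v/m}(1+o(1))$, and $v\ll\log t$. So $H\ll t^{O(1)}$ there, by (1.2).

On the line $\sigma=-2$, formulas (1.1) and (1.2) give
$$F_+(k)/X(s)=\sum_{m<2N}m^{s-1}w_m+O(1/t).$$
Since $\sum_{m\ge3}m^{-5/2}<0.11$, this has modulus at least $e^v/2$ when $t$ exceeds a constant. On the same line, $F_+(-\bar k)\ll1+t^{-1/2}ve^v\ll e^v$ by (1.2) and (3.6). Hence $|H(-2+it)|\gg t^2e^v$ for large $t$.

Jensen's formula, in the discs of radii $4$ and $8$ around $-2+it$, now bounds the number of zeros in $\mathcal S$ with ordinates in $[t,t+1]$ by $O(\log t)$. At bounded heights there are $O(1)$ zeros, because $H\to\eta(s)-\eta(1-s)\not\equiv0$ locally uniformly. So $H$ has $O(t_1\log t_1)$ zeros in $\mathcal S$ below $t_1$. This proves d). $\square$
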